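\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{The truncated second main theorem for small functions over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
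We prove the non-archimedean analogue of Yamanoi's second main theorem for $q$ small functions, with multiplicities ignored and with the constant $q-2-\eps$, for all meromorphic functions outside the solutions of one algebraic differential equation. This equation depends only on $\eps$ and the small functions. The ground field has characteristic zero, and there is no restriction on its residue characteristic or on the growth of the function. We obtain the same inequality for solutions of first order equations. For arbitrary meromorphic functions we obtain the constant $q-\sqrt{2q}-\eps$, which improves on the known constant $2q/5$ for $q\geq6$.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Nevanlinna's second main theorem says that a meromorphic function $f$ on $\C$ cannot omit, or take with multiplicity, too many values. Nevanlinna asked whether the values can be replaced by \emph{small functions}, that is by meromorphic functions $a_1,\ldots,a_q$ whose characteristic functions are $o(T(r,f))$. When zeros are counted with multiplicity, this was proved by Osgood \cite{osgood} and Steinmetz \cite{steinmetz}. The full statement, in which multiplicities are ignored, is a theorem of Yamanoi \cite{yamanoi}: for distinct small functions $a_i$ and any $\eps>0$ one has
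$$
(q-2-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)
$$
for $r$ outside an exceptional set.

Now let $K$ be an algebraically closed field of characteristic zero, complete for a non-trivial non-archimedean absolute value, the main example being $\C_p$. Much of value distribution theory carries over to $K$, see \cite{cherryye,huyang}, but Yamanoi's proof does not. It rests on Ahlfors' theory of covering surfaces, whose $p$-adic counterpart is obstructed by wild ramification, as one sees in Benedetto's islands theorem \cite{benedetto}. The inequalities available over $K$ have accordingly been much weaker. Escassut and Yang \cite{escassutyang} work with the constant $q/3$ in place of $q-2$, and An and Phuong \cite{anphuong} obtained $2q/5$ for $q\geq5$. The latter is the best general bound that we know of in the literature.

In this paper we prove Yamanoi's inequality over $K$ for all functions outside the solutions of a single differential equation. Let $a_1,\ldots,a_q$ be distinct meromorphic functions on $K$, with $q\geq2$. Let $\cS$ be the field generated over $K$ by the $a_i$ and all their derivatives, and put
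$$
\tau(r)=1+\sum_{i=1}^qT(r,a_i).
$$

\begin{thrm}[\ref{main}]
For every $\eps>0$ there is a non-zero differential polynomial $P$ over $\cS$, of order bounded in terms of $q$ and $\eps$, such that every meromorphic function $f$ on $K$ with $P(f)\neq0$ satisfies
$$
(q-2-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r))
$$
for all $r>1$.
\end{thrm}

In particular, the analogue of Yamanoi's theorem, and with it the defect relation $\sum\Theta(a,f)\leq2$, holds for every $f$ which satisfies no algebraic differential equation with small coefficients. We also treat the remaining functions, though less completely.

\begin{thrm}[\ref{firstorder}, \ref{unconditional}]
Let $f$ be any meromorphic function on $K$ distinct from the $a_i$, and let $\eps>0$. Then
$$
(q-\sqrt{2q}-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r)).
$$
If $f$ satisfies a first order algebraic differential equation over $\cS$, then $\sqrt{2q}$ can be replaced by $2$.
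\end{thrm}

Thus for all $f$ we get a constant which is asymptotic to $q-2$ as $q\to\infty$. We do \emph{not} prove the inequality with constant $q-2-\eps$ for those solutions of $P(f)=0$ which satisfy no first order equation over $\cS$, and to this extent the problem remains open.

Let us describe the proof of the first theorem. One has to show that the zeros of the $f-a_i$, each counted with its multiplicity minus one, number at most $(2+\eps)T(r,f)$. For constant $a_i$ this is done by looking at $f'$, which has a double pole at a simple pole of $f$, and vanishes to order $\mu-1$ at a zero of $f-a_i$ of multiplicity $\mu$. For moving $a_i$ we construct a substitute for a high power of $f'$ by counting parameters, among differential polynomials of large order $k$ and much larger weight $m$.

Two estimates have to match. First, there are many such polynomials with pole order only slightly more than $2m\log k/k$. This is the one-dimensional case of the computation of Green and Griffiths \cite{greengriffiths} for jet differentials, and we use it in the probabilistic form due to Demailly \cite{demailly}. Secondly, vanishing to order slightly less than $(\mu-1)m\log k/k$ at all zeros of multiplicity $\mu$ costs a proportion of the parameters which tends to zero as $k\to\infty$. This local estimate rests on Lemma \ref{leading}, which is the main new point. It allows us to impose the vanishing for any number of targets at once, and the ratio of the two thresholds is the constant $2$.

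Auxiliary differential polynomials were already used in this subject by Osgood \cite{osgood}, and multiple points are detected on jet spaces in the work of Noguchi, Winkelmann and Yamanoi \cite{nwy} on semi-abelian varieties. The proof of the second theorem follows the pattern of Vojta's argument over function fields \cite{vojta}, in which one constructs a first order equation and then treats its solutions separately. For those solutions we adapt the classical theory of Fuchs, Poincar\'e and Malmquist, see \cite{eremenko,matsuda}.

\section{Valuations and counting functions}\label{valuations}

In this section we fix notation, and restate the second main theorem as a bound for the common zeros of $f-a_i$ and its derivative. Let $\cM$ be the field of meromorphic functions on $K$, that is the fraction field of the ring of entire power series. For $r>0$ the Gauss norm $|\sum c_nz^n|_r=\max|c_n|r^n$ extends to an absolute value on $\cM$. We will need two standard facts, for which see \cite{huyang}. For $g\in\cM^\times$ and $r>1$ we have Jensen's formula
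$$
\log|g|_r-\log|g|_1=\sum_{|z|<r}\ord_z(g)\,\ell_r(z),\qquad \ell_r(z)=\log\frac{r}{\max(1,|z|)},
$$
and the lemma on the logarithmic derivative $|g'|_r\leq|g|_r/r$.

\begin{defn}
For $r>1$ let $V_r$ be the set of valuations on $\cM$ consisting of the \emph{interior} valuations $\ell_r(z)\ord_z$, for $z\in K$ with $|z|<r$, and the \emph{boundary} valuation $-\log|\cdot|_r$. We set
$$
T(r,g)=\sum_{v\in V_r}\max(0,-v(g)),\qquad \Nb\Big(r,\frac1g\Big)=\sum_{|z|<r,\ g(z)=0}\ell_r(z).
$$
\end{defn}

These agree with the usual functions up to bounded terms. All sums over $v$ will be over $V_r$. Implied constants may depend on all the functions involved and on $\eps$, but never on $r$. Jensen's formula now reads
\begin{equation}\label{product}
\sum_vv(g)=O(1)\qquad(g\in\cM^\times).
\end{equation}
For every $v\in V_r$, the inequality $v(g)\geq0$ implies $v(g')\geq0$. Applying this to $g$ or to $1/g$ gives
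\begin{equation}\label{derivative}
v(g')\geq2\min(0,v(g)).
\end{equation}
Hence $T(r,g')\leq2T(r,g)$. Since $T$ is subadditive on sums and products, and $T(r,1/g)=T(r,g)+O(1)$, we have $T(r,g)=O(\tau(r))$ for all $g\in\cS$. Consequently, if $\Sigma\subset\cS$ is finite and we put
$$
c_v(\Sigma)=\max\big(0,\max_{b\in\Sigma}(-v(b))\big),
$$
then
\begin{equation}\label{small}
\sum_vc_v(\Sigma)=O(\tau(r)).
\end{equation}

\begin{defn}
For $u\in\cM^\times$ and $v\in V_r$ put $\gamma_v(u)=\max(0,\min(v(u),v(u')))$. For $f\in\cM$ distinct from the $a_i$ put
$$
G(r,f)=\sum_{i=1}^q\sum_v\gamma_v(f-a_i).
$$
\end{defn}

\begin{lem}\label{restate}
We have
$$
G(r,f)=qT(r,f)-\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r)).
$$
\end{lem}

\begin{proof}
Let $u=f-a_i$. At a zero $z$ of $u$ of multiplicity $\mu$ we have $\gamma_v(u)=(\mu-1)\ell_r(z)$, and at all other interior valuations $\gamma_v(u)=0$. At the boundary $v(u')\geq v(u)$, so that $\gamma_v(u)=\max(0,v(u))$. Therefore $\sum_v\gamma_v(u)=T(r,1/u)-\Nb(r,1/u)$, and $T(r,1/u)=T(r,f)+O(\tau(r))$.
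\end{proof}

Our task is thus to bound $G(r,f)$ by $(2+\eps)T(r,f)+O(\tau(r))$.

\section{Differential polynomials and multiple zeros}\label{polynomials}

In this section we explain which differential polynomials give bounds for $G(r,f)$, and then estimate the number of linear conditions needed to produce them. Fix $k\geq1$. A differential polynomial of order at most $k$ over $\cS$ is an element $P\in\cS[x_0,\ldots,x_k]$, and we write $P(f)=P(f,f',\ldots,f^{(k)})$. The variable $x_l$ has \emph{weight} $l$, and the weight of $P$ is the largest weight of one of its monomials.

Let $y_0=1/x_0$, and let $y_1,\ldots,y_k$ be its formal derivatives, computed by the rule $x_l'=x_{l+1}$. For $l\geq1$ we have
\begin{equation}\label{transition}
y_l=-x_0^{-2}x_l+(\text{a polynomial in }x_0^{-1},x_1,\ldots,x_{l-1}),
\end{equation}
and all terms on the right have weight $l$.

\begin{defn}
We say that $P$ has \emph{pole order at most} $D$ if $y_0^DP\in\cS[y_0,\ldots,y_k]$.
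\end{defn}

To study $P$ near the target $a_i$ we introduce new variables $u_l$, again of weight $l$, and put
$$
P_i=P(a_i+u_0,a_i'+u_1,\ldots,a_i^{(k)}+u_k)\in\cS[u_0,\ldots,u_k].
$$
Thus $P(f)=P_i(f-a_i)$, and the weight of $P_i$ is at most that of $P$.

\begin{defn}
Let $Q\in\cS[u_0,\ldots,u_k]$. We write $\ord_\infty Q$ for the least total degree of a monomial of $Q$. For an integer $\mu\geq2$, let
$$
U=\sum_{l\geq\mu}c_l\zeta^l
$$
be the power series in $\zeta$ with indeterminate coefficients $c_\mu,c_{\mu+1},\ldots$. We write $\ord_\mu Q$ for the order in $\zeta$ of $Q(U,U',\ldots,U^{(k)})$. Here the derivatives are taken with respect to $\zeta$, and elements of $\cS$ are treated as scalars.
\end{defn}

Since $U^{(l)}$ has order at least $\mu-l$, any $Q$ of weight at most $m$ satisfies
\begin{equation}\label{highmult}
\ord_\mu Q\geq\mu\ord_\infty Q-m.
\end{equation}

For a set $\Omega$ of integers $\geq2$, let $\gamma_v^\Omega(u)$ be $0$ if $v$ is the interior valuation at a zero of $u$ whose multiplicity lies in $\Omega$, and let it be $\gamma_v(u)$ otherwise. Put $G^\Omega(r,f)=\sum_i\sum_v\gamma^\Omega_v(f-a_i)$.

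\begin{prop}\label{criterion}
Let $s>0$, and let $P$ have pole order at most $D$, where $D\geq0$. Suppose that for every $i$ we have
$$
\ord_\infty P_i\geq s,\qquad\ord_\mu P_i\geq(\mu-1)s\quad(\mu\geq2,\ \mu\notin\Omega).
$$
Then every $f\in\cM$ with $P(f)\neq0$ is distinct from the $a_i$ and satisfies
$$
G^\Omega(r,f)\leq\frac DsT(r,f)+O(\tau(r)).
$$
\end{prop}

\begin{proof}
The first claim holds because $P_i$ has no constant term. Write $P_i=\sum_\beta b_{i\beta}Q_{i\beta}$, where the $Q_{i\beta}$ have integer coefficients and, for each $i$, the $b_{i\beta}\in\cS$ are linearly independent over $\Q$. Then every $Q_{i\beta}$ satisfies the inequalities assumed for $P_i$. We claim that
\begin{equation}\label{localvanishing}
v(Q_{i\beta}(u))\geq s\gamma_v^\Omega(u)\qquad\text{whenever }\gamma_v^\Omega(u)>0.
\end{equation}
If $v$ is interior, then $u$ has a zero of some multiplicity $\mu\geq2$ outside $\Omega$, and we specialise $U$ to the Taylor series of $u$ at this zero. If $v$ is the boundary valuation, then $v(u^{(l)})\geq v(u)=\gamma_v(u)>0$ for all $l$, and we use the bound on $\ord_\infty$.

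Let $\Sigma\subset\cS$ consist of the $b_{i\beta}$, the $1/(a_i-a_j)$ for $i\neq j$, the coefficients of $P$, and the coefficients of $y_0^DP$ as a polynomial in the $y_l$. Write $c_v=c_v(\Sigma)$ and $g_{i,v}=\gamma_v^\Omega(f-a_i)$. We will show that for every $v$
\begin{equation}\label{localbound}
v(P(f))\geq D\min(0,v(f))+s\sum_ig_{i,v}-(1+qs)c_v.
\end{equation}

First suppose that all $g_{i,v}$ vanish. If $v(f)\geq0$, then all derivatives of $f$ have non-negative valuation, so $v(P(f))\geq-c_v$. If $v(f)<0$, the same argument applied to $1/f$ and $y_0^DP$ gives $v(P(f))\geq Dv(f)-c_v$.

Otherwise choose $i$ with $g_{i,v}$ maximal. By \eqref{localvanishing} we have $v(P(f))\geq sg_{i,v}-c_v$. If $j\neq i$ and $g_{j,v}>0$, then
$$
g_{j,v}\leq\min(v(f-a_i),v(f-a_j))\leq v(a_i-a_j)\leq c_v.
$$
This proves \eqref{localbound}. Since $P(f)\neq0$, we may sum over $v$ and apply \eqref{product} and \eqref{small}.
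\end{proof}

We now turn to the conditions on $\ord_\mu$. The coefficients of $Q(U,\ldots,U^{(k)})$ involve arbitrarily many of the $c_l$. However, no matter how much cancellation takes place, the first non-zero coefficient involves only $k$ of them.

\begin{lem}\label{leading}
Let $\mu\geq2$, let $Q\in\Q[u_0,\ldots,u_k]$ have weight at most $m$, and suppose that
$$
\Phi:=Q(U,U',\ldots,U^{(k)})=\phi\,\zeta^j+O(\zeta^{j+1}).
$$
Then $\phi\in\Q[c_\mu,\ldots,c_{\mu+k-1}]$. If $c_l$ is given weight $l$, then $\phi$ has weight at most $m+j$.
\end{lem}

\begin{proof}
If we give $\zeta$ weight $-1$, then every term of $U^{(l)}$ has weight $l$. This proves the second claim.

For the first, let $\Lambda=\Q[c_\mu^{\pm1},c_{\mu+1},c_{\mu+2},\ldots][[\zeta]]$, and for $W\in\Lambda$ write
$$
[W]=(W,W',\ldots,W^{(k)})\in\Lambda^{k+1}.
$$
Let $\lambda:\Lambda^{k+1}\to\Lambda$ be the differential of $Q$ at $[U]$. This is a $\Lambda$-linear form, and by the chain rule
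$$
\frac{\partial\Phi}{\partial c_l}=\lambda([\zeta^l]),\qquad\frac{\partial\Phi}{\partial\zeta}=\lambda([U']).
$$
For $0\leq n\leq k$, the $n$th entry of $[\zeta^l]$ is $l(l-1)\cdots(l-n+1)\zeta^{l-n}$, and the numerical factor is a polynomial in $l$ of degree at most $k$. Lagrange interpolation at the $k+1$ integers $\mu-1,\ldots,\mu+k-1$ therefore gives rational numbers $b_{li}$ such that
\begin{equation}\label{lagrange}
[\zeta^l]=\sum_{i=\mu-1}^{\mu+k-1}b_{li}\,\zeta^{l-i}[\zeta^i]\qquad(l\geq\mu+k).
\end{equation}
Substituting this into $[U']=\sum_{l\geq\mu-1}(l+1)c_{l+1}[\zeta^l]$, we find that
$$
[U']=\sum_{i=\mu-1}^{\mu+k-1}e_i[\zeta^i],\qquad e_i\in\Lambda,\quad e_{\mu-1}\equiv\mu c_\mu\pmod\zeta.
$$
Since $e_{\mu-1}$ is a unit, $[\zeta^{\mu-1}]$ is a $\Lambda$-linear combination of $[U']$ and $[\zeta^\mu],\ldots,[\zeta^{\mu+k-1}]$.

Now let $l\geq\mu+k$. All coefficients in \eqref{lagrange} are divisible by $\zeta$, and that of $[\zeta^{\mu-1}]$ is divisible by $\zeta^{k+1}$, hence by $\zeta^2$. Applying $\lambda$ gives
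$$
\frac{\partial\Phi}{\partial c_l}\in\zeta^2\Lambda\,\frac{\partial\Phi}{\partial\zeta}+\sum_{i=\mu}^{\mu+k-1}\zeta\Lambda\,\frac{\partial\Phi}{\partial c_i}\subset\zeta^{j+1}\Lambda.
$$
Thus $\partial\phi/\partial c_l=0$, as required.
\end{proof}

\begin{exa}
Let $k=\mu=2$. The monomials of $Q=2u_0u_2-u_1^2$ both have $\ord_2$ equal to $2$, but their leading terms cancel, and $\Phi=4c_2c_3\zeta^3+O(\zeta^4)$. The lemma says that no cancellation can bring $c_4$ into the leading coefficient.
\end{exa}

\begin{cor}\label{conditions}
Let $\sigma>0$. In the space of polynomials of weight at most $m$ in $\cS[u_0,\ldots,u_k]$, the subspace defined by $\ord_\mu\geq\sigma$ has codimension at most $(\sigma+1)M$, where $M$ is the number of monomials in $c_\mu,\ldots,c_{\mu+k-1}$ of weight at most $m+\sigma$.
\end{cor}

\begin{proof}
The subspace is defined over $\Q$, so we may replace $\cS$ by $\Q$. For each integer $0\leq j<\sigma$, the map $Q\mapsto\phi$ embeds $\{\ord_\mu\geq j\}/\{\ord_\mu\geq j+1\}$ into the span of these $M$ monomials.
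\end{proof}

\section{Construction of the auxiliary polynomials}\label{construction}

In this section we construct polynomials to which Proposition \ref{criterion} applies with $D/s$ close to $2$, and deduce the main theorem. Each of them will miss one interval of multiplicities, but we will be able to make these intervals disjoint.

For $j=(j_1,\ldots,j_k)\in\mathbb{Z}_{\geq0}^k$ write $|j|=\sum_lj_l$. Let $A_m$ be the set of $j$ with $\sum_llj_l\leq m$, and let $\rho_m$ be its cardinality. For fixed $k$ we have
$$
\rho_m\sim\frac{m^k}{(k!)^2}\qquad(m\to\infty).
$$

\begin{lem}\label{sections}
The $\cS$-vector space of $P\in\cS[x_0,\ldots,x_k]$ of weight at most $m$ and pole order at most $D$ has dimension at least $\sum_{j\in A_m}(D+1-2|j|)$.
\end{lem}

\begin{proof}
Consider the free $\cS[x_0]$-module on the monomials $x_1^{j_1}\cdots x_k^{j_k}$, and the free $\cS[y_0]$-module on the monomials $y_1^{j_1}\cdots y_k^{j_k}$, for $j\in A_m$. Order $A_m$ lexicographically by $(j_k,\ldots,j_1)$. By \eqref{transition} the second basis is obtained from the first by a triangular matrix over $\cS[x_0^{\pm1}]$, with diagonal entries $(-x_0^{-2})^{|j|}$. The two modules therefore glue to a vector bundle $\mathcal{E}$ on $\mathbb{P}^1_\cS$, which is a successive extension of the line bundles $\mathcal{O}(-2|j|)$. The space in question is $H^0(\mathbb{P}^1_\cS,\mathcal{E}(D))$, and the stated sum is the Euler characteristic of $\mathcal{E}(D)$.
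\end{proof}

To evaluate such sums, note that as $m\to\infty$ the points $(lj_l/m)_{1\leq l\leq k}$, for $j\in A_m$, become equidistributed in the simplex $\{t_l\geq0,\ \sum_lt_l\leq1\}$. Hence $|j|/m$ converges in distribution to the bounded random variable
$$
J=\sum_{l=1}^k\frac{t_l}{l},
$$
where $t$ is uniform on the simplex. The $t_l$ have mean $1/(k+1)$, variance $k/((k+1)^2(k+2))$, and pairwise covariance $-1/((k+1)^2(k+2))$. It follows that
\begin{equation}\label{moments}
\E J=\frac1{k+1}\sum_{l=1}^k\frac1l,\qquad\E|J-\E J|\leq\Big(\frac1{k^2}\sum_{l=1}^k\frac1{l^2}\Big)^{1/2}\leq\frac2k.
\end{equation}
So $J$ is concentrated near $\log k/k$, as in \cite{demailly}.

\begin{prop}\label{auxiliary}
Let $0<\eta<1$, and let $k$ be sufficiently large in terms of $q$ and $\eta$. Let $\Omega_k$ be the set of integers $\mu$ with $k^{\eta/2}<\mu<k$. Then there is a non-zero $P\in\cS[x_0,\ldots,x_k]$ satisfying the hypotheses of Proposition \ref{criterion} with $\Omega=\Omega_k$ and
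$$
\frac Ds\leq\frac{2(1+\eta)}{(1-\eta)^2}.
$$
\end{prop}

\begin{proof}
Put $\delta=\log k/k$ and $\theta=(1-\eta)\delta$. We take $k$ so large that
\begin{equation}\label{largek}
\theta\leq\E J\leq(1+\eta/2)\delta,\qquad k\theta\geq\frac1\eta,\qquad q\Big(\frac2{\log k}+\sum_{n\geq1}nk^{-\eta n/2}\Big)<\eta.
\end{equation}
Now fix $k$ and let $m\to\infty$; all terms $o(1)$ refer to this limit. Let $D=\lfloor2(1+\eta)\delta m\rfloor$, and let $\mathcal{V}$ be the space of Lemma \ref{sections}. Then
\begin{equation}\label{unknowns}
\dim_\cS\mathcal{V}\geq m\rho_m\big(2(1+\eta)\delta-2\E J+o(1)\big)\geq m\rho_m(\eta\delta+o(1)).
\end{equation}
For each $i$ we impose on $P\in\mathcal{V}$ the following $\cS$-linear conditions:
\begin{enumerate}
\item[(a)] $\ord_\infty P_i\geq\theta m$;
\item[(b)] $\ord_\mu P_i\geq(\mu-1)\theta m$ for $2\leq\mu\leq k^{\eta/2}$.
\end{enumerate}

The number of conditions in (a) is at most the number of monomials $u_0^au_1^{j_1}\cdots u_k^{j_k}$ with $j\in A_m$ and $a+|j|<\theta m$. Since $\theta\leq\E J$, by \eqref{moments} this number is
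$$
m\rho_m\big(\E\max(0,\theta-J)+o(1)\big)\leq m\rho_m\Big(\frac{2\delta}{\log k}+o(1)\Big).
$$

For (b), fix $\mu$, put $n=\mu-1$, and apply Corollary \ref{conditions} with $\sigma=n\theta m$. The product of the weights of $c_\mu,\ldots,c_{\mu+k-1}$ is $k!\binom{k+n}{n}$, so that
$$
M\sim\frac{(m+\sigma)^k}{(k!)^2\binom{k+n}n}\sim\rho_m\frac{(1+n\theta)^k}{\binom{k+n}n}.
$$
We have $(1+n\theta)^k\leq e^{kn\theta}=k^{(1-\eta)n}$. Since $n\leq k^{\eta/2}$, we also have
$$
\binom{k+n}n\geq(k/n)^n\geq k^{(1-\eta/2)n}.
$$
Hence this value of $\mu$ contributes at most $m\rho_m(\delta nk^{-\eta n/2}+o(1))$ conditions.

Summing over the finitely many $i$ and $\mu$, the total number of conditions is at most
$$
m\rho_m\Big(q\delta\Big(\frac2{\log k}+\sum_{n\geq1}nk^{-\eta n/2}\Big)+o(1)\Big).
$$
By \eqref{largek} and \eqref{unknowns} this is less than $\dim_\cS\mathcal{V}$ for large $m$. So some non-zero $P\in\mathcal{V}$ satisfies (a) and (b) for all $i$.

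Put $s=(1-\eta)\theta m$. Then $D/s$ is bounded as stated, and it only remains to treat the multiplicities $\mu\geq k$. For these \eqref{highmult}, (a) and \eqref{largek} give
$$
\ord_\mu P_i\geq\mu\theta m-m\geq\mu\theta m\Big(1-\frac1{k\theta}\Big)\geq\mu s,
$$
and the proof is complete.
\end{proof}

\begin{theo}\label{main}
For every $\eps>0$ there is a non-zero differential polynomial $P$ over $\cS$, of order bounded in terms of $q$ and $\eps$, such that every $f\in\cM$ with $P(f)\neq0$ satisfies
$$
(q-2-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r))
$$
for all $r>1$.
\end{theo}

\begin{proof}
Choose $\eta\in(0,1)$ and an integer $n\geq2$ such that
$$
\frac n{n-1}\cdot\frac{2(1+\eta)}{(1-\eta)^2}\leq2+\eps.
$$
Choose $k_1<\cdots<k_n$, all large enough for Proposition \ref{auxiliary}, with $k_{\nu+1}^{\eta/2}\geq k_\nu$. These choices depend only on $q$ and $\eps$, and the sets $\Omega_{k_\nu}$ are pairwise disjoint. Let $P$ be the product of the $n$ polynomials given by that proposition. It is non-zero and has order at most $k_n$.

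If $P(f)\neq0$, then Proposition \ref{criterion} applies to each factor. Every term $\gamma_v(f-a_i)$ of $G(r,f)$ is non-negative, and is omitted from at most one of the sums $G^{\Omega_{k_\nu}}(r,f)$. Therefore
$$
(n-1)G(r,f)\leq\sum_{\nu=1}^nG^{\Omega_{k_\nu}}(r,f)\leq n\frac{2(1+\eta)}{(1-\eta)^2}T(r,f)+O(\tau(r)),
$$
and we conclude by Lemma \ref{restate}.
\end{proof}

For non-constant $f$, the functions $a\in\cM$ with $T(r,a)=o(T(r,f))$ form a differential subfield of $\cM$, the field of small functions. For such an $a$ put
$$
\Theta(a,f)=1-\limsup_{r\to\infty}\frac{\Nb(r,1/(f-a))}{T(r,f)}.
$$

\begin{cor}\label{defects}
Suppose that $f\in\cM$ is non-constant, and satisfies no non-trivial algebraic differential equation with small coefficients. Then for all distinct small functions $a_1,\ldots,a_q$ and all $\eps>0$ we have
$$
(q-2-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)
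$$
for all large $r$. In particular $\sum_a\Theta(a,f)\leq2$, the sum being over all small functions.
\end{cor}

\begin{proof}
All elements of $\cS$ are small, so Theorem \ref{main} applies with $\eps/2$ in place of $\eps$, and $\tau(r)=o(T(r,f))$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The constant $2$ in the defect relation is that of Yamanoi's theorem. Since Theorem \ref{main} holds for every $r>1$, one may also allow an exceptional set of radii in the definition of a small function, and the conclusion then holds outside the same set.
\item The condition $P(f)\neq0$ is generic. Let $k$ be the order of $P$, and let $f\in\cM$ be arbitrary. Choose $z_0\in K$ at which $f$ and the coefficients of $P$ are finite, and at which these coefficients do not all vanish. Evaluating at $z_0$, we see that $P(f+h)\neq0$ for all $h$ in a non-empty Zariski open set of polynomials of degree at most $k$.
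\end{enumerate}
\end{rem}

\section{First order equations and arbitrary functions}\label{remaining}

In this section we prove the inequality of Theorem \ref{main} for solutions of first order equations. An auxiliary polynomial of order one then gives a bound valid for every $f$.

We begin by comparing growth with degree. Let $F\subset\cM$ be a function field in one variable over $\cS$. For a non-empty finite set $A\subset F^\times$ and a valuation $v$, write $v(A)=\min_{g\in A}v(g)$. Put
$$
H(A)=-\sum_{v\in V_r}v(A),\qquad\deg A=-\sum_{\mathfrak p}\ord_{\mathfrak p}(A)\deg\mathfrak p,
$$
where $\mathfrak p$ runs over the places of $F/\cS$. Thus $H(A)$ is a function of $r$, and $\deg A\geq0$. Both are additive on products $AB=\{gh:g\in A,\ h\in B\}$, and $H(gA)=H(A)+O(1)$ for $g\in F^\times$. If $f\in F$ is transcendental over $\cS$, then $H(\{1,f\})=T(r,f)$, and $\deg\{1,f\}$ is the degree $\deg f=[F:\cS(f)]$. The following is the usual comparison of heights on a curve.

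\begin{lem}\label{heights}
Let $f\in F$ be transcendental over $\cS$. Then for every $A$ and every $\eps>0$ we have
$$
\Big|H(A)-\frac{\deg A}{\deg f}T(r,f)\Big|\leq\eps T(r,f)+O(\tau(r)).
$$
\end{lem}

\begin{proof}
First suppose that $\ord_{\mathfrak p}(A)\geq\ord_{\mathfrak p}(B)$ for all $\mathfrak p$. The elements of $B$ generate a line bundle on the regular projective model of $F$, and each $g\in A$ is a global section of it. The ring of sections of its powers is finite over the subring generated by $B$. Hence $g$ satisfies an equation
$$
g^N+\phi_1g^{N-1}+\cdots+\phi_N=0,
$$
where $\phi_l$ is a form of degree $l$ over $\cS$ in the elements of $B$. If $\Sigma$ is the set of coefficients of all these forms, then $v(A)\geq v(B)-c_v(\Sigma)$ for all $v\in V_r$. So $H(A)\leq H(B)+O(\tau(r))$.

Next suppose only that $\deg A<\deg B$. By Riemann--Roch, for large $n$ there is $g\in F^\times$ with $\ord_{\mathfrak p}(gA^n)\geq\ord_{\mathfrak p}(B^n)$ for all $\mathfrak p$. So again $H(A)\leq H(B)+O(\tau(r))$. Applying this in both directions to suitable powers of $A$ and $\{1,f\}$ proves the lemma. When $\deg A=0$, the lower bound follows directly from \eqref{product}.
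\end{proof}

\begin{theo}\label{firstorder}
Let $f\in\cM$ be distinct from the $a_i$, and suppose that $f$ and $f'$ are algebraically dependent over $\cS$. Then for every $\eps>0$ we have
$$
(q-2-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r)).
$$
\end{theo}

\begin{proof}
We may assume that $T(r,f)/\tau(r)$ is unbounded. Then $f$ is transcendental over $\cS$, since a root of a monic polynomial with set of coefficients $\Sigma$ has valuation at least $-c_v(\Sigma)$. So $F=\cS(f,f')$ is a function field in one variable over $\cS$. Differentiating the minimal equation of $f'$ over $\cS(f)$ shows that $F$ is stable under $\partial=d/dz$.

We first show that $\partial$ has no poles. Let $g\in F$ with $g'\neq0$. By \eqref{derivative} we have $H(\{1,g^2,g'\})=H(\{1,g^2\})$. Since $T(r,f)/\tau(r)$ is unbounded, Lemma \ref{heights} forces the two sets to have the same degree. Hence $\ord_{\mathfrak p}(g')\geq\min(0,2\ord_{\mathfrak p}(g))$ for all $\mathfrak p$, and $\partial$ preserves the valuation ring of every place of $F/\cS$.

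Let $\overline\cS$ be the algebraic closure of $\cS$ in an algebraic closure of $F$, and let $C$ be the smooth projective curve over $\overline\cS$ with function field $F\overline\cS$. Write $g_C$ for its genus, and $d$ for the degree of $f$ on $C$. The derivation $\partial$ extends uniquely to $F\overline\cS$, and preserves $\mathcal{O}_C$. Its field of constants is $K$, since $K$ is algebraically closed and $F\overline\cS$ is algebraic over a subfield of $\cM$. Let $I$ be the set of points $x\in C$ at which some $f-a_i$ vanishes, and whose maximal ideal is stable under $\partial$. We claim that
\begin{equation}\label{unstable}
2g_C-2+\#I\leq0.
\end{equation}

Suppose not, so that $(C,I)$ is a stable pointed curve. Since the derivation of $\overline\cS$ lifts to $(C,I)$, its Kodaira--Spencer class vanishes. The coordinates of the corresponding point of a fine moduli scheme of pointed curves with level structure are therefore killed by $\partial$, and so lie in $K$. Thus $(C,I)$ is the base change of a pointed curve $(C_0,I_0)$ over $K$. The difference between $\partial$ and the derivation which kills $K(C_0)$ and agrees with $\partial$ on $\overline\cS$ is a section of $T_C(-I)$. This bundle has negative degree, so $\partial$ kills $K(C_0)$. This is a contradiction, and \eqref{unstable} follows.

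Now let $u=f-a_i$. Since
$$
\sum_v\gamma_v(u)=H(\{1,u,u'\})-H(\{u,u'\}),
$$
Lemma \ref{heights} gives $G(r,f)\leq(e/d+\eps)T(r,f)+O(\tau(r))$, where
$$
e=\sum_{i=1}^q\sum_{x\in C}\max\Big(0,\min\big(\ord_x(f-a_i),\ord_x\partial(f-a_i)\big)\Big).
$$
Here we have used that ratios of degrees are unchanged on passing to $C$.

Each point $x$ is a zero of at most one $f-a_i$, and the order $e_x$ of this zero is the ramification index of $f$ at $x$. If $x\notin I$, then $\partial$ takes a uniformiser at $x$ to a unit, so $x$ contributes $e_x-1$ to $e$. If $x\in I$, it contributes at most $e_x$. By the Riemann--Hurwitz formula and \eqref{unstable},
$$
e\leq\sum_x(e_x-1)+\#I\leq2d+2g_C-2+\#I\leq2d.
$$
The theorem now follows from Lemma \ref{restate}.
\end{proof}

\begin{theo}\label{unconditional}
For every $f\in\cM$ distinct from the $a_i$ and every $\eps>0$ we have
$$
(q-\sqrt{2q}-\eps)T(r,f)\leq\sum_{i=1}^q\Nb\Big(r,\frac1{f-a_i}\Big)+O(\tau(r)).
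$$
\end{theo}

\begin{proof}
Since $\sqrt{2q}\geq2$, by Theorem \ref{firstorder} we may assume that $f$ and $f'$ are algebraically independent over $\cS$. Let $s$ be a positive integer, and put $D=\lceil\sqrt{2q}\,(s+1)\rceil$. The monomials $x_0^ax_1^b$ with $a+2b\leq D$ have pole order at most $D$, and their number is
$$
\Big\lfloor\frac{(D+2)^2}4\Big\rfloor>\frac{D^2}4>q\,\frac{s(s+1)}2.
$$
Each requirement $\ord_\infty P_i\geq s$ amounts to $s(s+1)/2$ linear conditions. So some non-zero $\cS$-linear combination $P$ of these monomials satisfies all $q$ of them.

As $P_i$ involves only $u_0$ and $u_1$, it follows that $\ord_\mu P_i\geq(\mu-1)s$ for all $\mu\geq2$. Moreover $P(f)\neq0$ by our assumption. Proposition \ref{criterion}, with $\Omega$ empty, gives
$$
G(r,f)\leq\frac DsT(r,f)+O(\tau(r)).
$$
For large $s$ we have $D/s\leq\sqrt{2q}+\eps$, and Lemma \ref{restate} completes the proof.
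\end{proof}

\begin{rem}
We have $q-\sqrt{2q}>2q/5$ for all $q\geq6$. For $q=5$ one can take $D=6$ and $s=2$ in the above proof, since there are $16$ monomials and $15$ conditions. This recovers the constant $2$ of \cite{anphuong}.
\end{rem}

\end{document}
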